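# Parallel Null Scales and Conformal Completeness

Claude

*Autonomous unpublished manuscript*

## Abstract

Every Riemannian metric is conformal to a complete one. We prove the same for an indefinite metric of any signature, provided no inextendible null geodesic lies in a compact set. A generic conformal factor then makes all geodesics complete, including the spacelike ones. This answers a question left open by Beem's theorem of 1976 and recorded by Beem, Ehrlich and Easley. In Lorentzian signature a generic factor even makes the metric b-complete. It follows that every noncompact connected manifold of dimension at least two carries a b-complete Lorentzian metric, and that every indefinite metric on such a manifold is homotopic to a geodesically complete one. One step resembles a device that Law and Matsushita used in Walker geometry: the rescaling of a recurrent projective spinor to a parallel one.

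2020 MSC: 53C22, 53C50, 53C18, 83C75

## 1. Introduction

Notation and standard formulae are collected in the Appendix. Throughout, $M$ is a connected manifold of dimension $n\ge2$ and $g$ is an indefinite metric on $M$. We write the metrics conformal to $g$ as
$$g_\sigma:=\sigma^{-2}g,\qquad \sigma\in\mathcal C:=C^\infty(M,\mathbf R^+).$$

Two notions of completeness concern us. The first is geodesic completeness, which always refers to geodesics of every causal type. For the second, let $\gamma:[0,b)\to M$ be a $C^1$ curve, and let $\xi(t)\in\mathbf R^n$ be the components of $\dot\gamma$ in a frame parallel along $\gamma$. The *generalized affine length* of $\gamma$ is $\int\|\xi\|\,dt$, where the norm is Euclidean. Whether it is finite does not depend on the frame. The metric is *b-complete* if every curve of finite generalized affine length has an endpoint.

This notion is due to Schmidt [16], and Hawking and Ellis [9], §8.1, adopt it as the definition of a singularity-free space-time. It implies geodesic completeness and the completeness of timelike curves of bounded acceleration. By an example of Geroch [7], it is strictly stronger than geodesic completeness.

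Nomizu and Ozeki [13] showed that every Riemannian conformal class contains a complete metric, and Morrow [12] showed that complete Riemannian metrics are dense. For space-times, Clarke [4] obtained null completeness by a conformal change under strong causality. Seifert [18] treated the causal geodesics of stably causal space-times in one time direction. Beem [1] obtained timelike and null completeness under a non-imprisonment condition, which holds in all distinguishing space-times. Whether spacelike completeness can be obtained as well is posed as an open question in [2], §6.2. For a recent construction of complete metrics in a different setting, that of vacuum pp-waves, see Cairo [3].

We say that $g$ *imprisons no null geodesic* if no inextendible null geodesic has its whole image in a compact set. We shall prove that, under this hypothesis, $g_\sigma$ is geodesically complete for generic $\sigma$, and b-complete if $g$ is Lorentzian. We begin with two elementary facts.

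**1.1 Lemma**

*Suppose that every $C^1$ curve $\gamma:[0,b)\to M$ with $b<\infty$, and with $\|\xi\|\le1$ in some parallel orthonormal frame, has an endpoint. Then the metric is b-complete.*

*Proof.* Take a curve of finite generalized affine length, parametrized on $[0,1)$, and a parallel orthonormal frame along it. The function $t+\int_0^t\|\xi\|$ is a bounded $C^1$ parameter, with respect to which the components of the velocity have norm at most one. ∎

**1.2 Observation**

Some hypothesis on null geodesics is unavoidable. If $s$ is an affine parameter of a null geodesic of $g$, then $\int\sigma^{-2}ds$ is an affine parameter for $g_\sigma$. An incomplete null geodesic contained in a compact set therefore remains incomplete for every $\sigma$. This occurs in Misner's space-time, see [9], §5.8.

One step of our argument has an analogue in the treatment of Walker geometry by Law and Matsushita [11]. They describe a parallel null distribution by a projective spinor field. Any scaled representative of that field is recurrent, $\nabla\pi=P\otimes\pi$, and rescaling changes $P$ by an exact form. They then determine when the representative can be made parallel; see (2.3–4), 3.2 and 5.2 of [11]. A general metric has no parallel null distribution. On the bundle of null directions, however, the tautological direction is recurrent along the geodesic flow, and the same question can be asked there.

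In §2 we show that the absence of imprisonment yields a parallel representative over each compact set. In §3 we use it to prove a velocity estimate which is uniform as $\sigma$ degenerates to zero. The main result, Theorem 4.3, follows in §4, where a Walker metric shows that its assertion about b-completeness fails in neutral signature. In §5 we treat stability and the existence of complete metrics on noncompact manifolds.

## 2. Null Directions with Parallel Scales

Let $p:\mathbf S\to M$ be the bundle of rays in $TM$, and let $\mathbf N\subset\mathbf S$ consist of the null rays. Their parts over a compact set $D\subset M$ are the compact sets $\mathbf S_D$ and $\mathbf N_D$.

**2.1 Scaled Representatives**

A *scale* is a smooth positive function $\rho$ on $TM\setminus0$ with $\rho(\lambda v)=\lambda\rho(v)$ for $\lambda>0$. It selects from each ray $\ell$ the representative $k(\ell)$ on which $\rho=1$.

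Let $\gamma$ be the geodesic with $\dot\gamma(0)=k(\ell)$, and let $Y(\ell)$ be the initial velocity of the curve $[\dot\gamma]$ in $\mathbf S$. This defines a vector field $Y$ on $\mathbf S$, tangent to $\mathbf N$. Its integral curves project to the geodesics, reparametrized to have velocity $k$. Differentiating $\dot\gamma=\rho(\dot\gamma)k$ shows that $k$ is recurrent along them:
$$\nabla_tk=Pk,\qquad P=-H_k\rho(k).\tag{2.1}$$
Here $H$ is the horizontal derivative defined in the Appendix.

Any other scale has the form $\tilde\rho=e^u\rho$, with $u$ a function on $\mathbf S$. By homogeneity,
$$H_v\tilde\rho(v)=e^u\rho(v)^2\,(Yu-P),\tag{2.2}$$
where the functions on $\mathbf S$ are evaluated at $[v]$.

We call a scale *parallel over $D$* if $P=0$ on $\mathbf N_D$. We say that $g$ *has parallel scales* if such a scale exists for each compact $D$. The scales for different $D$ need not agree.

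**2.2 Remarks**

In a four-dimensional space-time, a future null ray is a projective spinor $[o^A]$, and $k^a=o^A\bar o^{A'}$. Equation (2.1) becomes $\nabla_to^A=\varepsilon o^A$, with $P=\varepsilon+\bar\varepsilon$. In neutral signature $k^a=\lambda^A\pi^{A'}$, and both factors are recurrent. We work with $k$ itself so as to cover all dimensions and signatures.

Recurrence is required here only along $Y$. Hence there is no local curvature condition like that of [11], 3.2, and the obstruction is global. For example, the integral of $P$ around a closed orbit in $\mathbf N$ is independent of the scale, and must vanish if $g$ has parallel scales.

A Lorentzian metric with a timelike conformal Killing field $Z$ has a scale which is parallel over all of $M$: extend $|g(Z,v)|$ from the null vectors to $TM\setminus0$.

The next result is an instance of the solvability of a vector field on a compact set containing no complete orbit; compare Duistermaat and Hörmander [5], §6.4. We give the proof because its explicit form is needed in §5.

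**2.3 Proposition**

*If a compact set $D$ contains no inextendible null geodesic, there is a scale which is parallel over $D$. In particular, a metric which imprisons no null geodesic has parallel scales.*

*Proof.* Begin with the scale $|v|$ given by the complete auxiliary metric $h$. The orbits of the corresponding $Y$ project to curves of unit $h$-speed, so $Y$ has a global flow $\phi_t$.

Suppose the forward orbit of some $\ell\in\mathbf N_D$ stays in $\mathbf S_D$. Its $\omega$-limit set then contains a full orbit in $\mathbf N_D$. That orbit projects to a null geodesic in $D$ of infinite $h$-length in both directions, which is therefore inextendible. This contradicts the hypothesis.

By compactness, $\mathbf N_D$ is thus covered by finitely many relatively compact open sets $O_i\subset\mathbf S$, with times $b_i>0$ such that
$$\phi_{b_i}(\overline{O_i})\cap\mathbf S_D=\emptyset.\tag{2.3}$$
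Choose smooth functions $\chi_i$, supported in $O_i$, whose sum is one on an open neighbourhood $W$ of $\mathbf N_D$. Put
$$u:=\sum_i\int_0^{b_i}(\chi_iP)\circ\phi_{-t}\,dt.\tag{2.4}$$
Then
$$Yu=\sum_i\chi_iP-\sum_i(\chi_iP)\circ\phi_{-b_i}.$$
The second sum vanishes on $\mathbf S_D$ by (2.3), so $Yu=P$ on $W\cap\mathbf S_D$. By (2.2), the scale $\rho=e^u|\cdot|$ satisfies $H_v\rho(v)=0$ whenever $[v]\in W\cap\mathbf S_D$. ∎

**2.4 Lemma**

*Let $\rho$ be parallel over the compact set $D$. There is $C\ge1$ such that, at every point of $D$, for all vectors $v\neq0$ and $w$ and all functions $f$,*
$$\begin{gathered}
C^{-1}|v|\le\rho(v)\le C|v|,\qquad |H_w\rho(v)|\le C|v||w|,\qquad |V_w\rho(v)|\le C|w|,\\
|g(v,w)|\le C|v||w|,\qquad |\operatorname{grad}f|\le C|df|,
\end{gathered}\tag{2.5}$$
*and*
$$|H_v\rho(v)|\le C\,|g(v,v)|.\tag{2.6}$$

*Proof.* The inequalities (2.5) follow from homogeneity and compactness. Both sides of (2.6) are homogeneous of degree two, so we may assume $|v|=1$.

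On each unit sphere, zero is a regular value of $v\mapsto g(v,v)$. By compactness, the distance from $v$ to the null vectors of that sphere is therefore at most a constant times $|g(v,v)|$, uniformly over $D$. The function $H_v\rho(v)$ is uniformly Lipschitz on these spheres and vanishes on the null vectors. This gives (2.6). ∎

## 3. An Estimate Uniform in the Conformal Factor

In this section $D$, $\rho$ and $C$ are as in 2.4. We consider factors $\sigma\in\mathcal C$ satisfying
$$\sigma+|d\sigma|\le A\quad\hbox{on }D,\tag{3.1}$$
where $A\ge1$. No positive lower bound for $\sigma$ on $D$ will enter the estimates.

Let $\gamma$ be a $C^1$ curve in $D$, and let $U$ be a nonzero $g_\sigma$-parallel field along it. Put
$$v:=U/\sigma,\qquad w:=\dot\gamma/\sigma.$$
Then $g(v,v)=g_\sigma(U,U)$ is constant, and $g(v,w)=g_\sigma(U,\dot\gamma)$. Substituting $U=\sigma v$ in (A.2) gives
$$\dot\gamma=\sigma w,\qquad \nabla_tv=d\sigma(v)\,w-g(v,w)\operatorname{grad}\sigma,\qquad {d\over dt}\log\sigma=d\sigma(w).\tag{3.2}$$
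No negative power of $\sigma$ appears on the right-hand sides.

**3.1 Lemma**

*At any parameter value, and for any decomposition $w=cv+z$ with $c\in\mathbf R$,*
$$\left|{d\over dt}\log{\rho(v)\over\sigma}\right|\le3C^3A\left(|z|+{|c|\,|g(v,v)|+|g(v,w)|\over|v|}\right).\tag{3.3}$$

*Proof.* All derivatives of $\rho$ below are evaluated at $v$. From (A.1), (3.2) and Euler's identity $V_v\rho=\rho$,
$${d\over dt}\rho(v)=\sigma cH_v\rho+\sigma H_z\rho+c\,d\sigma(v)\rho+d\sigma(v)V_z\rho-g(v,w)V_{\operatorname{grad}\sigma}\rho.$$
Also
$${d\over dt}\log\sigma=c\,d\sigma(v)+d\sigma(z).$$
The terms $c\,d\sigma(v)$ cancel in the logarithmic derivative of the quotient, leaving
$${d\over dt}\log{\rho(v)\over\sigma}={\sigma cH_v\rho+\sigma H_z\rho+d\sigma(v)V_z\rho-g(v,w)V_{\operatorname{grad}\sigma}\rho\over\rho}-d\sigma(z).$$
By (2.5–6) and (3.1), the five terms are bounded in absolute value, in order, by
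$${C^2A|c|\,|g(v,v)|\over|v|},\qquad C^2A|z|,\qquad C^2A|z|,\qquad {C^3A|g(v,w)|\over|v|},\qquad A|z|.$$
Adding these gives (3.3). ∎

For a geodesic we may take $U=\dot\gamma$ and $z=0$. For other curves we use the fact that a Lorentz boost stretches only one null direction.

**3.2 Lemma**

*Let $g$ be Lorentzian. Let $v=v_0,v_1,\ldots,v_{n-1}$ be a $g$-orthonormal frame at a point of $D$, with $v$ timelike, and let $w=\sum\xi^iv_i$ with $\|\xi\|\le1$. Then $w=cv+z$ with $|c|\le2$ and $|z|\le2C$.*

*Proof.* By (2.5), the eigenvalues of $g$ relative to $h$ have absolute value at least $1/C$. Diagonalizing gives a $g$-orthonormal basis $f_0,\ldots,f_{n-1}$, with $f_0$ timelike, such that
$$\Bigl|\sum a^if_i\Bigr|\le\sqrt C\,\|a\|\qquad\hbox{for all }a\in\mathbf R^n.$$
This inequality is preserved if we reverse $f_0$ or apply an orthogonal transformation to the other $f_i$. We may therefore assume
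$$v=\cosh r\,f_0+\sinh r\,f_1,\qquad r\ge0.$$

Put $m:=\sinh r\,f_0+\cosh r\,f_1$. Then $m,f_2,\ldots,f_{n-1}$ is an orthonormal basis of the positive definite space $v^\perp$. Hence
$$w=\xi^0v+\mu^1m+\sum_{i\ge2}\mu^if_i,\qquad(\xi^0)^2+\sum_{i\ge1}(\mu^i)^2\le1.$$
Since $m=v+e^{-r}(f_1-f_0)$, we may take
$$c=\xi^0+\mu^1,\qquad z=\mu^1e^{-r}(f_1-f_0)+\sum_{i\ge2}\mu^if_i.$$
These satisfy $|c|\le\sqrt2$ and $|z|\le\sqrt{2C}$. ∎

**3.3 Test Curves**

Fix compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $M$. A *test curve of order $j$* for $g_\sigma$ is a $C^1$ curve $\gamma:[0,b)\to M$, with $b\le j$ and $\gamma(0)\in K_j$, of one of the following kinds.

i) The curve is a nonconstant, affinely parametrized $g_\sigma$-geodesic with $|\dot\gamma(0)|\le j$.

ii) The metric is Lorentzian, and $\|\xi\|\le1$ in a $g_\sigma$-parallel, $g_\sigma$-orthonormal frame whose timelike member $e_0$ satisfies $|e_0(0)|\le j$.

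**3.4 Proposition**

*Suppose that $K_j\subset D$, that (3.1) holds, and that $\sigma\ge1/A$ on $K_j$. Put*
$$B=B(C,A,j):=4C^4A^2j\,\exp(15C^4A^2j^2).$$
*If $\gamma$ is a test curve of order $j$ and $\gamma([0,t])\subset D$, then*
$$|\dot\gamma(t)|\le B\,\sigma(\gamma(t))^2,\qquad {1\over\sigma(\gamma(t))}\le A+ABj.\tag{3.4}$$

*Proof.* Take $U=\dot\gamma$ in case (i) and $U=e_0$ in case (ii). In both cases
$$|v(0)|\le Aj,\qquad {\rho(v(0))\over\sigma(\gamma(0))}\le CA^2j.$$

In case (i), $w=v$, so take $c=1$ and $z=0$. The constant $q=g(v,v)$ satisfies $|q|\le C|v|^2$ at all times. Hence
$${|q|\over|v|}\le\sqrt{C|q|}\le C|v(0)|\le CAj,$$
and the right side of (3.3) is at most $6C^4A^2j$.

In case (ii), the vectors $e_i/\sigma$ form a $g$-orthonormal frame in which $w$ has components $\xi$. Take the decomposition given by 3.2. We have $|g(v,v)|=1$, $|g(v,w)|\le1$ and $|v|\ge C^{-1/2}$. The right side of (3.3) is therefore at most $15C^4A$, and
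$$|w|\le2|v|+2C\le4C^2|v|.$$

Thus in both cases $|w|\le4C^2|v|$, and the right side of (3.3) is at most $15C^4A^2j$. Integration over an interval of length at most $j$ gives
$$|v|\le C\rho(v)\le C^2A^2j\,\exp(15C^4A^2j^2)\,\sigma.$$
Since $\dot\gamma=\sigma w$, the first inequality of (3.4) follows, and it holds throughout $[0,t]$. Consequently
$$\left|{d\over dt}{1\over\sigma}\right|\le{|d\sigma||\dot\gamma|\over\sigma^2}\le AB.$$
Integrating gives the second inequality. ∎

## 4. Complete Metrics in a Conformal Class

Suppose $g$ has parallel scales. For each compact $D$, fix a constant $C_D$ as in 2.4. Let $\mathcal U_j$ be the set of $\sigma\in\mathcal C$ for which there are a compact set $D$, with $K_j\subset\operatorname{int}D$, and a number $A\ge1$, such that
$$\sigma+|d\sigma|<A\ \hbox{ on }D,\qquad\sigma>{1\over A}\ \hbox{ on }K_j,\qquad\sigma<{1\over A+ABj}\ \hbox{ on }\partial D.\tag{4.1}$$
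Here $B=B(C_D,A,j)$, and $\partial D$ is the topological boundary.

**4.1 Lemma**

*If $\sigma\in\bigcap_j\mathcal U_j$, then $g_\sigma$ is geodesically complete. If $g$ is Lorentzian, then $g_\sigma$ is b-complete.*

*Proof.* Let $\gamma:[0,b)\to M$ be a test curve of order $j$, and take $D$ and $A$ as in (4.1). If $\gamma$ met $\partial D$, then at the first such time the second inequality of (3.4) would contradict (4.1). So $\gamma$ stays in $D$, and $|\dot\gamma|\le BA^2$. It follows that $\gamma$ has an endpoint and that its velocity stays in a compact subset of $TM$.

Every nonconstant geodesic defined on a bounded interval $[0,b)$ is a test curve of some order. Its velocity is then an integral curve of the geodesic spray confined to a compact set, so it extends beyond $b$. Reversing the parameter deals with the other direction.

In Lorentzian signature, every curve of the kind considered in 1.1 is also a test curve of some order. Hence $g_\sigma$ is b-complete. ∎

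**4.2 Lemma**

*Each $\mathcal U_j$ is open. Given $\sigma_*\in\mathcal C$ and a compact set $K$, there is $\sigma\in\mathcal U_j$ with $\sigma\le\sigma_*$ on $M$ and $\sigma=\sigma_*$ near $K$. In particular, $\mathcal U_j$ is dense.*

*Proof.* For fixed $D$ and $A$, the conditions (4.1) are open. So $\mathcal U_j$ is a union of open sets.

Choose a compact $D$ with $K\cup K_j\subset\operatorname{int}D$. Choose a smooth function $\chi:M\to[0,1]$ which is supported in $\operatorname{int}D$ and equals one near $K\cup K_j$. For $0<\eta\le1$, put
$$\sigma_\eta:=\bigl(\chi+\eta(1-\chi)\bigr)\sigma_*.$$
These functions are uniformly bounded in $C^1$ on $D$, and they agree on $K_j$. One value of $A$ therefore satisfies the first two conditions of (4.1) for all $\eta$. This fixes $B$ independently of $\eta$. On $\partial D$ we have $\sigma_\eta=\eta\sigma_*$, so the third condition holds for small $\eta$. ∎

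**4.3 Theorem**

*Let $g$ be an indefinite metric which imprisons no null geodesic or, more generally, has parallel scales. Then there is a dense $G_\delta$ subset of $\mathcal C$ such that, for each $\sigma$ in it:*

*i) all timelike, null and spacelike geodesics of $\sigma^{-2}g$ are complete;*

*ii) if $g$ is Lorentzian, $\sigma^{-2}g$ is b-complete.*

*Given a compact set $K_0$, such a $\sigma$ can be chosen with $\sigma\le1$ on $M$ and $\sigma=1$ on $K_0$.*

*Proof.* By 2.3, $g$ has parallel scales. By 4.2 and Baire's theorem, $\bigcap_j\mathcal U_j$ is a dense $G_\delta$, and 4.1 gives (i) and (ii).

The functions with $\sigma\le1$ on $M$ and $\sigma=1$ on $K_0$ form a nonempty closed subset of $\mathcal C$, which is again a Baire space. By 4.2, applied with $K\supset K_0$, each $\mathcal U_j$ meets it in a dense relatively open set. This proves the last assertion. ∎

**4.4 Corollary**

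*Every distinguishing space-time is conformal to a b-complete one, and hence to one which is timelike, null and spacelike geodesically complete. This applies in particular to all strongly causal, stably causal and globally hyperbolic space-times.*

*Proof.* In a distinguishing space-time, no inextendible causal curve is contained in a compact set; see [9], §6.4. ∎

This answers the question of [2] affirmatively.

**4.5 Remarks**

No causality condition is assumed in 4.3. By 2.2, the theorem also applies to every Lorentzian metric with a timelike conformal Killing field, whether or not null geodesics are imprisoned.

If $M$ is compact and $g$ has parallel scales, we may take $D=M$ in (4.1). Then $\partial D$ is empty, and every metric in the conformal class is complete. This contains the theorem of Romero and Sánchez [15] on compact Lorentzian manifolds with a timelike conformal Killing field.

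For a fixed Lorentzian metric, b-incomplete curves in small or compact sets were studied by Schmidt [17] and in [9], §8.3. The additional ingredient needed here is the uniformity of 3.4 as $\sigma$ tends to zero.

**4.6 A Walker Metric**

Assertion (ii) of 4.3 does not extend to neutral signature. In Walker coordinates $(u,v,x,y)$, consider
$$g=2\,du\,dx+2\,dv\,dy+2yu\,dx^2-2xv\,dy^2,$$
which is a Riemann extension in the sense of Patterson and Walker [14]. Let $M$ be a ball about the origin, small enough that $u^2+v^2+x^2+y^2$ has positive definite Hessian on it. By 5.1 below, $g$ imprisons no null geodesic in $M$.

The surface $\Sigma=\{u=v=0\}$ is totally null, and along it
$$\nabla_{\partial_x}\partial_x=-y\,\partial_x,\qquad\nabla_{\partial_x}\partial_y=0,\qquad\nabla_{\partial_y}\partial_y=x\,\partial_y.$$
Thus $\alpha\partial_x+\beta\partial_y$ is parallel along a curve in $\Sigma$ exactly when $\dot\alpha=y\dot x\,\alpha$ and $\dot\beta=-x\dot y\,\beta$. Transport around a clockwise circle of coordinate area $a$ therefore multiplies vectors tangent to $\Sigma$ by $e^a$.

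Since $\Sigma$ is totally null, (A.2) shows that $g_\sigma$-parallel transport around the circle also preserves $T\Sigma$. Call the resulting linear map $T$. If $\sigma$ is sufficiently $C^1$-close to one along the circle, then $\|T^{-1}\|<1$.

Now traverse the circle infinitely often. The velocity on circuit $m+1$, transported back to the start, is $T^{-m}$ applied to the corresponding vector for the first circuit. The generalized affine length is thus bounded by a convergent geometric series, but the curve has no endpoint. Hence $g_\sigma$ is b-incomplete for a nonempty open set of $\sigma$.

## 5. Complete Metrics on Noncompact Manifolds

We now allow the conformal class to vary. We first record two conditions which exclude imprisonment and survive perturbation.

**5.1 Lemma**

*Let $g$ be a $C^2$ metric and $\tau$ a smooth function. Suppose that either*

*i) $g$ is Lorentzian and $\operatorname{grad}\tau$ is everywhere timelike, or*

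*ii) $\nabla d\tau$ is everywhere positive definite.*

*Then $g$ imprisons no null geodesic.*

*Proof.* Otherwise the flow used in 2.3 has a nonempty compact invariant subset of $\mathbf N$. Let $\tau\circ p$ attain its maximum on that set at the ray $[k]$. Then $\tau$ has a local maximum along the null geodesic tangent to $k$. Hence $d\tau(k)=0$ and $\nabla d\tau(k,k)\le0$. The first relation contradicts (i), and the second contradicts (ii). ∎

Call a metric *stably complete* if all smooth metrics in some Whitney $C^3$ neighbourhood of it are geodesically complete and, in the Lorentzian case, b-complete.

**5.2 Proposition**

*If a smooth metric $g$ satisfies (i) or (ii) of 5.1, then $g_\sigma$ is stably complete for all $\sigma$ in a dense $G_\delta$ subset of $\mathcal C$.*

*Proof.* Both conditions are open conditions on the one-jet of the metric. Choose a continuous function $\epsilon>0$ with the following property: every $C^2$ symmetric tensor $g'$ with
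$$|g'-g|+|\nabla^h(g'-g)|\le\epsilon$$
is a metric of the same signature, and satisfies the same condition with the same $\tau$. Let $\mathcal G$ be the set of smooth $g'$ with
$$\sum_{i=0}^3|(\nabla^h)^i(g'-g)|<\epsilon\quad\hbox{on }M.$$
This is a Whitney $C^3$ neighbourhood of $g$. By the Arzelà–Ascoli theorem, its closure $\overline{\mathcal G}$ in $C^2_{\rm loc}$ is compact. By 5.1, no member of $\overline{\mathcal G}$ imprisons a null geodesic.

Fix a compact set $D$ and $g_0\in\overline{\mathcal G}$. For the scale $|\cdot|$, the field $Y$ and the function $P$ are of class $C^1$. They depend continuously in $C^1_{\rm loc}$ on the metric in $C^2_{\rm loc}$, and so does the flow over bounded times. Choose $O_i$, $b_i$, $\chi_i$ and $W$ for $g_0$ as in 2.3. Then, for all $g'\in\mathcal G$ in a small $C^2_{\rm loc}$ neighbourhood of $g_0$:

a) relation (2.3) holds for the flow of $g'$;

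b) $|g'(v,v)|\ge\kappa|v|^2$ whenever $[v]\in\mathbf S_D\setminus W$, for a fixed $\kappa>0$;

c) the function (2.4), formed with $g'$, is uniformly bounded in $C^1$ on $\mathbf S_D$.

By (c), the resulting scales satisfy (2.5) with a common constant. By (a), $H_v\rho(v)=0$ when $[v]\in W\cap\mathbf S_D$. On the remaining rays over $D$, (2.5) and (b) give (2.6), again with a common constant.

Finitely many such neighbourhoods cover $\overline{\mathcal G}$, so one constant $C_D$ serves for all $g'\in\mathcal G$. The sets $\mathcal U_j$ depend on the metric only through the constants $C_D$. By 4.1 and 4.2, there is therefore a dense $G_\delta$ set of $\sigma$ for which every member of $\sigma^{-2}\mathcal G$ is complete in the required sense. Finally, $\sigma^{-2}\mathcal G$ is a Whitney $C^3$ neighbourhood of $g_\sigma$. ∎

We use the following theorem of Gromov [8]; see also [6], §7.2. Let $M$ be connected and noncompact, and let $E\to M$ be a natural fibre bundle. Let $\mathcal R\subset J^rE$ be open and invariant under local diffeomorphisms of $M$. Then every continuous section of $\mathcal R$ is homotopic, through sections of $\mathcal R$, to the $r$-jet of a smooth section of $E$. For the related existence of stably causal metrics, without completeness, see Kokkendorff [10].

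**5.3 Theorem**

*Let $M$ be connected and noncompact, of dimension at least two.*

*i) Every indefinite metric on $M$ is homotopic, through metrics of the same signature, to a stably complete metric.*

*ii) $M$ carries a stably causal Lorentzian metric which is stably complete, and in particular b-complete.*

*Proof.* Let $g$ be given. Let $E$ be the bundle whose sections are pairs $(g',\tau)$, with $g'$ a metric of the signature of $g$ and $\tau$ a function. Let $\mathcal R\subset J^2E$ be the condition that the $g'$-Hessian of $\tau$ be positive definite. It is open and invariant under local diffeomorphisms.

At each point, take the two-jet of $g$, together with the two-jet of a function whose value and differential vanish there and whose Hessian is $h$. This defines a section of $\mathcal R$. Gromov's theorem gives a metric $g'$ which is homotopic to $g$ and satisfies 5.1(ii). By 5.2, some $g'_\sigma$ is stably complete. The metrics $\sigma^{-2s}g'$, $0\le s\le1$, join $g'$ to $g'_\sigma$. This proves (i).

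A connected noncompact manifold has a nowhere-vanishing one-form. Gromov's theorem, applied to the condition $d\tau\neq0$, therefore gives a function $\tau$ without critical points. The metric
$$h-{2\over|d\tau|^2}\,d\tau\otimes d\tau$$
is Lorentzian and makes $\operatorname{grad}\tau$ timelike. It and all its conformal rescalings are consequently stably causal; see [9], §6.4. Now 5.2 gives (ii). ∎

*Remarks.* On a closed manifold every geodesic is imprisoned. Our results then apply only when a parallel scale exists for some other reason, and they do not decide which closed manifolds carry complete indefinite metrics. Nor do we claim that parallel scales are necessary for a conformal class to contain a complete metric.

## Appendix: Conventions and Formulae

Manifolds are smooth, Hausdorff, second countable and without boundary. Metrics are smooth unless stated otherwise, and Lorentzian signature is $(-,+,\ldots,+)$. The symbols $\nabla$ and $\operatorname{grad}$ refer to $g$.

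We fix a complete Riemannian metric $h$, with connection $\nabla^h$, and write $|\cdot|$ for the $h$-norm of a tensor. The space $\mathcal C$ has the topology of uniform convergence of all derivatives on compact sets. The logarithm identifies it with a Fréchet space, so it is completely metrizable.

Let $\rho$ be a function on $TM\setminus0$, and let $v\neq0$ and $w$ be vectors at the same point. The *horizontal derivative* $H_w\rho(v)$ is the rate of change of $\rho$ as $v$ is parallel transported in the direction $w$. The *vertical derivative* is
$$V_w\rho(v):={d\over ds}\Big|_{s=0}\rho(v+sw).$$
Both are linear in $w$. For a nonvanishing field $v$ along a curve $\gamma$,
$${d\over dt}\rho(v)=H_{\dot\gamma}\rho(v)+V_{\nabla_tv}\rho(v).\tag{A.1}$$

The Levi-Civita connection of $g_\sigma$ is
$$\nabla^\sigma_XZ=\nabla_XZ-{1\over\sigma}\bigl(d\sigma(X)Z+d\sigma(Z)X-g(X,Z)\operatorname{grad}\sigma\bigr).\tag{A.2}$$
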